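# A Dual Graph Approach to Embedding 2-Complexes in Homology Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one can decide in polynomial time whether a 2-dimensional simplicial complex embeds in some homology 3-sphere, with coefficients in $\mathbb Z$, $\mathbb Q$ or $\mathbb Z/p$. The complex is arbitrary. Tonkonog showed in 2011 that this problem is decidable, by a search through exponentially many thickenings.

It follows that embeddability in $\mathbb R^3$, which is NP-hard in general, can be tested in polynomial time for complexes with free fundamental group. This extends the simply connected case, due to Carmesin and to Fulek and Tóth.

The proof simplifies the link graphs by coadditions and lists, in the way Carmesin and Turner simplify temporal sequences, while keeping track of an unknown dual graph.

## 1 Introduction

Planarity of graphs can be tested in linear time. The corresponding question one dimension up, whether a 2-complex embeds in $\mathbb R^3$, is much harder. Matoušek, Sedgwick, Tancer and Wagner proved that it is decidable [14], and de Mesmay, Rieck, Sedgwick and Tancer proved that it is NP-hard [9]. It is also at least as hard as recognising the 3-sphere [14]. One would like to know how much of the theory of planarity survives.

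A cornerstone of that theory is Whitney's criterion: a graph is planar exactly when its dual matroid is graphic. Carmesin proved a 3-dimensional version for simply connected complexes that satisfy a locality condition [6], and Turner recently took it beyond simply connected complexes [22]. Criteria of this kind are homological, and homology does not distinguish $S^3$ from other homology spheres. This suggests allowing any homology sphere as the host.

Fix $R\in\{\mathbb Z,\mathbb Q,\mathbb Z/p\}$ with $p$ prime. An *$R$-homology sphere* is a closed connected orientable 3-manifold $N$ with $H_1(N;R)=0$. We ask whether a given finite 2-complex $K$ has a piecewise linear embedding in some $R$-homology sphere. For graphs and surfaces, the same question is precisely planarity.

Tonkonog proved that the problem is decidable [21]. His algorithm inspects every orientable *thickening* of $K$, that is, every orientable 3-manifold that is a regular neighbourhood of $K$. Fulek and Tóth [10], building on work of Carmesin [4], showed that the existence of a thickening can be tested in polynomial time. This solves our problem when $H_1(K;\mathbb Q)=0$, since then it does not matter which thickening is used. To our knowledge, the complexity of the general problem has remained open. Two examples show what has to be overcome.

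**Example 1.1.** Let $H$ be a 3-connected cubic graph on $n$ vertices. The orientable thickenings of $H\times S^1$ come from the $2^n$ rotation systems of $H$. Such a thickening lies in a homology sphere only if the rotation system is planar [21]. So at most two of the $2^n$ choices work.

**Example 1.2.** Take the 2-skeleton of a simplicial 4-polytope and identify two vertices at distance at least three. The result has a thickening, and its dual matroid is that of a complex in $S^3$. This matroid is realised by only one graph, the dual graph of the polytope. In that graph, the triangles at the identified vertex form a disconnected edge set. By Lemma 3.3 below, the complex embeds in no homology sphere.

Our main result settles the complexity of the problem.

**Theorem 1.3.** *There is a polynomial-time algorithm that decides whether a finite simplicial complex of dimension at most two embeds in an $R$-homology sphere.*

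**Corollary 1.4.** *There is a polynomial-time algorithm that decides embeddability in $\mathbb R^3$ for connected 2-complexes with free fundamental group.*

In the corollary, freeness is a promise about the input. No certificate for it is needed, and a negative answer is correct even without the promise.

The plan of the proof comes from Carmesin and Turner's work on temporal sequences [7]. They pass a restriction on the embeddings of one graph to its neighbour by *coadding* (uncontracting) edges and cycles, which lowers a measure of flexibility. They store relative orientations of rigid pieces in *lists*, and they dismantle tree-decompositions leaf by leaf. We apply coadditions and lists to the link graphs of $K$. We then apply lists again, together with leaf removal, to the dual graph.

Several ingredients have other sources. The operations of Section 5 go back to [4, 10], and we use them in the form, and with the potential, given by Bläsius, Fink and Rutter [1]. There they preserve the existence of a thickening; here we must show that they also preserve the existence of a suitable dual graph. Realising a graphic matroid so that prescribed sets are connected is a problem introduced by Carmesin [5, 6], and Turner found its excluded minors for connected matroids [22]. We claim no priority for the connected case, which we prove in the algorithmic form we need. The new steps are the reduction of an arbitrary complex to such a realisation problem, and the solution of that problem when the prescribed sets run across different components of the matroid.

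Section 2 sets up the combinatorial language. Section 3 states four results and derives Theorem 1.3 from them. They are proved in Sections 4 to 7. Section 8 contains the proof of Corollary 1.4 and some questions.

## 2 Link systems

We follow [15] for embedded graphs and [18] for matroids. Graphs may have parallel edges. Connectivity in a digraph ignores directions. An edge set is *connected* if it forms a connected subgraph together with its endvertices.

For a digraph $D$ with edge set $T$, let $Z(D)\subseteq\mathbb Q^T$ be its space of circulations. If $D$ is connected, then $\dim Z(D)=|T|-|V(D)|+1$. For $X\subseteq T$ we regard $\mathbb Q^X$ as a subspace of $\mathbb Q^T$. The subgraph with edge set $X$ has circulation space $Z(D)\cap\mathbb Q^X$.

**Definition 2.1 (Link system).** A *link system* $\mathcal L$ consists of:

1. a loopless digraph $G$ without isolated vertices, whose edges carry labels from a finite set $T$ (labels may repeat);
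2. a partition of $V(G)$ into pairs $\{v,\bar v\}$, called *pipes*;
3. for each pipe, a bijection $h\leftrightarrow\bar h$ between the half-edges at $v$ and those at $\bar v$, which preserves labels and exchanges outgoing with incoming half-edges;
4. a family $\mathcal F$ of subsets of $T$.

Let $F_v$ be the set of labels at $v$. Let $\partial v\in\mathbb Q^T$ be the sum of the labels of the outgoing half-edges at $v$, minus the sum of the labels of the incoming ones. Let $Z(\mathcal L)$ be the span of the vectors $\partial v$. Note that $\partial\bar v=-\partial v$, and that the vectors $\partial v$ sum to zero over each component of $G$.

A 2-complex is *pure* if every vertex and every edge lies in a triangle.

**Example 2.2.** Let $K$ be a pure 2-complex, and let $T$ be its set of triangles, each with an orientation. The link system $\mathcal L(K)$ has as its graph the disjoint union of the links of the vertices of $K$. Thus it has a vertex $(v,e)$ for each edge $e$ of $K$ and each end $v$ of $e$. A triangle $t$ whose boundary enters $v$ along $e'$ and leaves along $e$ gives an edge from $(v,e)$ to $(v,e')$ with label $t$.

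The pipes are the pairs $\{(v,e),(w,e)\}$ for $e=vw$, with half-edges matched by their labels. For each vertex $v$ of $K$, the family $\mathcal F$ contains the set of triangles at $v$.

Up to sign, $\partial(v,e)$ is the coboundary of $e$. Writing $b_i=\dim H_i(K;\mathbb Q)$, we get
$$\dim Z(\mathcal L(K))=|T|-b_2. \tag{1}$$

A *rotation system* $\sigma$ assigns to each vertex $v$ of $G$ a cyclic order $\sigma(v)$ of its half-edges. It is *valid* if it is planar on each component of $G$ and, for each pipe, $\sigma(\bar v)$ is the reverse of $\sigma(v)$.

Let $D$ be a digraph with edge set $T$, possibly with loops. A half-edge with label $t$ defines a *step* in $D$: it traverses $t$ forwards if the half-edge is outgoing, and backwards otherwise. We say that $D$ *fits $\sigma$ at $v$* if the steps at $v$, taken in the order $\sigma(v)$, form a closed walk.

If $D$ fits at $v$, then $\partial v\in Z(D)$ and $F_v$ is connected in $D$. The half-edges $h$ and $\bar h$ give opposite steps. So if $\sigma(\bar v)$ is the reverse of $\sigma(v)$, then $D$ fits at $v$ exactly when it fits at $\bar v$.

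**Definition 2.3 (Solution).** A *solution* of $\mathcal L$ is a valid rotation system $\sigma$ together with a digraph $D$ with edge set $T$ such that:

1. $D$ fits $\sigma$ at every vertex;
2. $Z(D)=Z(\mathcal L)$;
3. every member of $\mathcal F$ is connected in $D$.

Fitting has a pictorial meaning. Draw a labelled digraph on the oriented sphere, and read rotations anticlockwise. A *$D$-colouring* assigns a vertex of $D$ to each region, so that an edge with label $t$ has the tail of $t$ on its right and the head of $t$ on its left.

**Lemma 2.4.** *If a drawing with at least one edge has a $D$-colouring, then $D$ fits at all its vertices. Moreover, its labels form a connected set in $D$, whose endvertices are the colours used. Conversely, if the drawing is connected and $D$ fits at all its vertices, then it has a $D$-colouring.*

*Proof.* A curve that avoids the vertices and crosses edges transversally traces a walk in $D$. Small circles around the vertices give the first assertion, and curves between regions give the second. For the converse, colour the two sides of each edge as required. Fitting says that the colours agree at each corner, and each face is bounded by a single closed walk. ∎

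## 3 Main results

Borrowing a term from [7], we call two link systems *analogues* if both or neither have a solution.

**Definition 3.1 (Tidy).** A *theta* is a component of $G$ that consists of two vertices, its *poles*, joined by at least four internally disjoint paths. A *ring* is a theta whose poles form a pipe. A component is *stiff* if it has maximum degree at most three and, up to reversal, exactly one planar rotation system. A link system is *tidy* if each component is a ring or is stiff.

**Definition 3.2 (Realisation).** A *realisation problem* $(T,Z,\mathcal F)$ consists of a finite set $T$, a subspace $Z\subseteq\mathbb Q^T$ given by spanning vectors, and a family $\mathcal F$ of subsets of $T$. A *realisation* is a digraph $D$ with edge set $T$ and $Z(D)=Z$, in which every member of $\mathcal F$ is connected.

**Overall structure of the proof.** An embedding of $K$ has a dual graph, whose vertices are the components of the complement and whose edges are the triangles. Solutions describe exactly what this graph must satisfy. We simplify the link system until almost all remaining choices are binary, and then encode those choices in the dual graph. What is left is a realisation problem.

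**Lemma 3.3 (Duality Lemma).** *A connected pure 2-complex $K$ embeds in an $R$-homology sphere if and only if $\mathcal L(K)$ has a solution and $H_1(K;R)\cong R^{b_1}$.*

**Lemma 3.4 (Tidying Lemma).** *Given a link system, one can in polynomial time construct a tidy analogue or determine that there is no solution.*

**Lemma 3.5 (List Lemma).** *Given a tidy link system $\mathcal L$, one can in polynomial time determine that it has no solution, or construct a realisation problem that has a realisation if and only if $\mathcal L$ has a solution.*

**Theorem 3.6 (Realisation Theorem).** *One can decide in polynomial time whether a realisation problem has a realisation.*

*Proof of Theorem 1.3, given 3.3–3.6.* Connected sums of $R$-homology spheres are $R$-homology spheres. So we may assume that $K$ is connected and has an edge. To each edge that lies in no triangle, attach a triangle with a new third vertex. Any embedding in a 3-manifold extends to these triangles, so we may assume that $K$ is pure.

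Test whether $H_1(K;R)\cong R^{b_1}$ using the Smith normal form [13]. Then decide whether $\mathcal L(K)$ has a solution by applying Lemma 3.4, Lemma 3.5 and Theorem 3.6 in turn. By Lemma 3.3, the complex embeds exactly when both tests succeed. ∎

## 4 Dual graphs

In this section we prove the Duality Lemma. The *total genus* of a closed orientable surface is the sum of the genera of its components.

**Lemma 4.1 (Tonkonog [21]).** *Let $M$ be a compact connected orientable 3-manifold whose boundary has total genus $g$. Then $M$ embeds in an $R$-homology sphere if and only if $H_1(M;R)\cong R^g$.*

Since our boundaries are usually disconnected, we add a short argument for sufficiency that works one component at a time.

*Proof of sufficiency.* If $g=0$, cap the boundary spheres. Otherwise let $\Sigma$ be a boundary component of positive genus. Over any field, the kernel of $H_1(\Sigma)\to H_1(M)$ is isotropic for the intersection form, so this map is nonzero.

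If $R$ is a field, it follows that some nonseparating simple closed curve on $\Sigma$ is nonzero in $H_1(M;R)$. If $R=\mathbb Z$, the map is nonzero modulo every prime. By the Smith normal form, some primitive class then has primitive image, and this class is represented by a nonseparating simple closed curve.

In either case, attach a 2-handle along the curve. The total genus becomes $g-1$ and the homology becomes $R^{g-1}$. Now use induction. ∎

*Proof of Lemma 3.3.* Suppose that $K$ lies in an $R$-homology sphere $N$. Then $N$ is also a $\mathbb Q$-homology sphere. Apply Lemma 4.1 to a regular neighbourhood of $K$, over both $R$ and $\mathbb Q$. This gives $H_1(K;R)\cong R^{b_1}$.

Orient $N$. Let the vertices of $D$ be the components of $N\setminus K$, and direct each triangle from the component on its negative side to the component on its positive side. A small sphere around a vertex of $K$ carries a drawing of its link, and the components of $N\setminus K$ give a $D$-colouring. These drawings define a valid rotation system $\sigma$. By Lemma 2.4, $D$ fits $\sigma$ and all members of $\mathcal F$ are connected. In particular $Z(\mathcal L(K))\subseteq Z(D)$.

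The digraph $D$ is connected, since the 1-skeleton of $K$ does not separate $N$. By Alexander duality it has $b_2+1$ vertices. Thus $\dim Z(D)=|T|-b_2$, and by (1) the pair $(\sigma,D)$ is a solution.

Conversely, let $(\sigma,D)$ be a solution and suppose that $H_1(K;R)\cong R^{b_1}$.

**Claim.** *The link of each vertex $v$ of $K$ has a $D$-coloured drawing on a single sphere, with rotation system $\sigma$.*

*Proof of Claim.* By Lemma 2.4, each component of the link has such a drawing. The triangles at $v$ form a connected set in $D$. So the components can be ordered in such a way that each, after the first, shares a colour with an earlier one. Add them in this order, taking connected sums of the spheres inside regions of equal colour. ◇

We now build a thickening in the standard way [17]. Take an oriented ball for each vertex, with the drawing from the Claim on its boundary. For each edge of $K$, attach a 1-handle at the two vertices of its pipe, respecting orientations. As $\sigma$ is valid, we can join the pairs $h,\bar h$ by disjoint arcs along this handle. Each triangle now determines a simple closed curve, and we attach a 2-handle along it. The result is a compact orientable 3-manifold $M$ that contains $K$ and deformation retracts onto it.

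The boundary of $M$ consists of regions of the vertex spheres, strips along the 1-handles, and a negative and a positive disc for each triangle $t$. Colour these two discs with the tail and the head of $t$, respectively. This agrees with the colours of the regions, and it extends to the strips because $D$ fits. So each component of $\partial M$ receives a single colour.

Define $D_M$ to have the components of $\partial M$ as vertices, with each $t\in T$ directed from its negative disc to its positive disc. The colours map $D_M$ to $D$, so $Z(D_M)\subseteq Z(D)=Z(\mathcal L(K))$.

On the other hand, the components of $\partial M$ give a $D_M$-colouring of each vertex sphere. Hence $D_M$ fits $\sigma$, and so $Z(D_M)=Z(\mathcal L(K))$. By Lemma 2.4 and the connectedness of $K$, the digraph $D_M$ is connected. Now (1) shows that $\partial M$ has $b_2+1$ components.

Let $g$ be the total genus of $\partial M$. The identity $\chi(\partial M)=2\chi(M)$ reads
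$$2(b_2+1)-2g=2(1-b_1+b_2).$$
Hence $g=b_1$, and Lemma 4.1 embeds $M$ in an $R$-homology sphere. ∎

## 5 Tidying up

In this section we prove the Tidying Lemma. A *cutvertex* is a vertex whose deletion disconnects its component.

**Definition 5.1 (Flexibility).** A pipe is *active* if its vertices have degree $d\ge4$ and do not lie in a ring. Its *weight* is $2d-7$ if both its vertices are cutvertices, and $d-3$ otherwise. Other pipes have weight zero. The *flexibility* of a link system is the sum of the weights.

Note that $2d-7\ge d-3\ge1$ for $d\ge4$.

### 5.1 Cutting and pasting

Let $(X,Y)$ be a partition of the vertices of a connected graph $C$ into nonempty sets. Obtain $C_X$ by deleting the edges inside $Y$ and identifying $Y$ to a new vertex $y$. Define $C_Y$, with new vertex $x$, in the same way.

**Lemma 5.2.** *Suppose that $X$ and $Y$ both induce connected subgraphs, or are both independent. Every $D$-coloured drawing of $C$ gives $D$-coloured drawings of $C_X$ and $C_Y$, in which the old vertices keep their rotations and the rotations at $x$ and $y$ are reverse to each other.*

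*Proof.* It suffices to find a simple closed curve that separates $X$ from $Y$, crosses each $X$–$Y$ edge once, and meets nothing else. Collapsing either side of it to a point then gives the two drawings.

In the first case, the $X$–$Y$ edges form a bond, hence a cycle in the planar dual. In the second case, for each corner at a vertex of $Y$, draw an arc alongside the two edges of that corner, joining their ends in $X$. These arcs connect $X$. Take the boundary of a thin neighbourhood of a spanning tree formed by them. ∎

The opposite operation is the *vertex sum* at a pipe $\{u,\bar u\}$ whose vertices lie in different components. It deletes $u$ and $\bar u$, and fuses the edge containing $h$ with the edge containing $\bar h$, for each half-edge $h$ at $u$. Labels and directions match, so the result is a link system. The space $Z(\mathcal L)$ is unchanged, because $-\partial u$ is the sum of the other vectors $\partial v$ in the component of $u$.

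Every solution gives a solution after the vertex sum. Indeed, remove small discs around $u$ and $\bar u$ and glue the two spheres together; all remaining rotations stay the same. The converse will need an argument each time.

Suppose that $C$ is a component of $G$ and that $X$ and $Y$ induce connected subgraphs. To *split off* $Y$ is to replace $C$ by $C_X$ and $C_Y$, with the new pipe $\{x,y\}$.

**Lemma 5.3.** *Splitting gives an analogue. The new vertices are not cutvertices, and an old vertex is a cutvertex afterwards if and only if it was one before.*

*Proof.* The vertex sum at $\{x,y\}$ undoes the split. This and Lemma 5.2 give the first assertion. The second holds because $X$ and $Y$ induce connected subgraphs, and contracting a connected subgraph preserves the number of components. ∎

### 5.2 Joining cutvertices

**Lemma 5.4.** *If both vertices of an active pipe $\{u,\bar u\}$ are cutvertices, then we can construct an analogue of smaller flexibility.*

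*Proof.* Let $C$ be the component of $u$, and let $d$ be the degree of $u$. Split off every component of $C-u$. The component of $u$ becomes a star $S$ with centre $u$, possibly with parallel edges. Call its other vertices *rays*. The vertex $\bar u$ is still a cutvertex, and we treat it in the same way to obtain a star $\bar S$. Each star has at least two rays.

Now take the vertex sum at $\{u,\bar u\}$, **and add $F_u$ to $\mathcal F$**. The two stars are replaced by a bipartite graph $B$ on their rays. The set $F_u$ is connected in every solution, so every old solution gives a new one.

Conversely, let $(\sigma,D)$ be a new solution, and let $B_1,\dots,B_r$ be the components of $B$. Apply Lemma 5.2 to each $B_i$ with its bipartition. We obtain drawings of substars $S_i\subseteq S$ and $\bar S_i\subseteq\bar S$, with reverse rotations at their centres. The steps at the centre of $S_i$ form a closed walk $W_i$ in $D$.

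Together, the walks $W_i$ have edge set $F_u$, which is connected. So we may order them in such a way that each $W_i$ with $i>1$ shares a vertex $z_i$ with an earlier walk. We build $\sigma(u)$ by adding the stars $S_i$ in this order. Cut the rotation at the centre of $S_i$ open at a corner of colour $z_i$, and insert it as an interval at a corner of colour $z_i$ in the rotation built so far.

Each insertion places one plane graph in a face of another, attached at a single vertex. So it preserves planarity, and the steps still form a closed walk. The reversed order at $\bar u$ arises from the stars $\bar S_i$ by insertions of the same kind. We have therefore found a solution of the system before the vertex sum.

It remains to compare flexibilities. We lose a pipe of weight $2d-7$. Each new pipe consists of a ray and a vertex that is not a cutvertex. The degrees $d_i$ of the rays of one star are positive, sum to $d$, and number at least two. Hence $\sum_i\max(d_i-3,0)\le d-4$. The new pipes thus have total weight at most $2d-8$, and no other weight increases. ∎

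### 5.3 Coadding edges and cycles

The next lemma is a standard fact about the rotations at a vertex. We include a proof.

**Lemma 5.5.** *Let $C$ be a connected loopless planar graph, and let $u$ be a vertex of degree $d\ge4$ that is not a cutvertex. We can find one of the following:*

1. *a set of between $2$ and $d-2$ half-edges at $u$ that is an interval in every planar rotation system;*
2. *a cyclic order that, up to reversal, is the rotation at $u$ in every planar rotation system;*
3. *a vertex $u'\ne u$ such that each component of $C-u-u'$ sends at most one edge to $u$.*

*Proof.* Replace $u$ by $d$ vertices of degree one, called *terminals*. The resulting graph $C'$ is connected. Consider the tree whose nodes are the vertices and the blocks of $C'$, with each vertex joined to the blocks containing it. Let $Q$ be its smallest subtree containing the terminals. The leaves of $Q$ are exactly the terminals.

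Suppose that $Q$ has two nodes of degree at least three. Choose an edge $cb$ on the path between them, where $c$ is a vertex and $b$ is a block. The component of $C'-c$ containing $b-c$ and the rest of $C'$ are disjoint connected subgraphs, each with at least two terminals. In a drawing of $C$, their terminals cannot alternate around $u$. This gives outcome 1.

Otherwise $Q$ has exactly one node of degree at least three. If it is a vertex $u'$, we have outcome 3.

If it is a block $b$, then $b$ is 2-connected, and there are disjoint paths from the terminals to $d$ distinct vertices of $b$. In a drawing of $C$, these vertices lie on the cycle bounding the face of $b$ that contains $u$. So $C$ contains a subdivided wheel with hub $u$ that uses all edges at $u$. A wheel has only one planar rotation system up to reversal, which gives outcome 2. ∎

**Lemma 5.6.** *Let $\{u,\bar u\}$ be an active pipe, where $u$ is not a cutvertex and has outcome 1 or 2. Then we can construct an analogue $\mathcal L'$ of smaller flexibility.*

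*Proof.* In outcome 1, let $J$ be a directed edge $u_1u_2$. Assign the half-edges of the given set to $u_1$ and the others to $u_2$. In outcome 2, let $J$ be a directed cycle $u_1\dots u_d$, and assign one half-edge to each $u_i$, in the given cyclic order.

Give the edges of $J$ distinct new labels. Replace $u$ by $J$. Replace $\bar u$ in the corresponding way by a copy $\bar J$ with reversed directions. The new pipes are $\{u_i,\bar u_i\}$, and $\mathcal F$ stays the same.

We have $\sum_i\partial u_i=\partial u$. Since $J$ is connected, a combination of the vectors $\partial u_i$ vanishes on the new labels only if all its coefficients are equal. Hence
$$Z(\mathcal L')\cap\mathbb Q^T=Z(\mathcal L),\qquad \dim Z(\mathcal L')=\dim Z(\mathcal L)+|V(J)|-1. \tag{2}$$

Let $(\sigma,D)$ solve $\mathcal L$. By the choice of $J$, we can draw it in a small disc around $u$, and draw $\bar J$ as its mirror image around $\bar u$. If $J$ is a cycle, colour its inside with a new vertex added to $D$. For each edge of $J$, add to $D$ an edge from the colour on its right to the colour on its left.

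The resulting digraph $D'$ fits at each $u_i$, hence at each $\bar u_i$, and hence everywhere. So $Z(\mathcal L')\subseteq Z(D')$. The colours around $u$ all lie in one component of $D$, so $\dim Z(D')=\dim Z(D)+|V(J)|-1$. By (2), we have a solution of $\mathcal L'$.

Conversely, let $(\sigma',D')$ solve $\mathcal L'$. Deleting $V(J)$ from its component leaves a connected graph, because $u$ was not a cutvertex. So if $J$ is a cycle, it bounds a face. Then so does $\bar J$, as its rotations mirror those of $J$.

Collapse each of $J$ and $\bar J$ to a point, together with these faces if they are cycles. Delete the new edges from $D'$. By Lemma 2.4 and (2), this gives a solution of $\mathcal L$.

No $u_i$ is a cutvertex, and no old vertex becomes one. So the pipe of weight $d-3$ is replaced by pipes of total weight at most $d-4$, and no other weight increases. ∎

### 5.4 Proof of the Tidying Lemma

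**Lemma 5.7.** *Let $\{u,\bar u\}$ be an active pipe whose degree $d$ is maximum among active pipes. Suppose that $u$ is not a cutvertex and has outcome 3. Then we can construct an analogue of smaller flexibility.*

*Proof.* Let $C$ be the component of $u$. As $C-u$ is connected, every component of $C-u-u'$ sends an edge to $u'$. So $u'$ has degree at least $d$. Since $C$ is not a ring, $u'$ lies in an active pipe, and its degree is exactly $d$. Therefore each component of $C-u-u'$ sends exactly one edge to $u$ and exactly one to $u'$.

Split off all these components. This leaves a theta with poles $u$ and $u'$, and increases no weight. If $\bar u=u'$, the theta is a ring and the flexibility has dropped.

Otherwise take the vertex sum at $\{u,\bar u\}$. Its effect is to put $u'$ in the place of $\bar u$ and to subdivide some of the incident edges. Two pipes of weight $d-3$ give way to one of weight at most $2d-7$, and no other weight increases.

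Given a solution after the vertex sum, copy the rotation at $u'$ to $\bar u$ and give $u$ the reverse rotation. This is valid. Since $D$ fits at the subdividing vertices, corresponding steps at $u'$ and $\bar u$ have the same start and the same end. So $D$ fits at $\bar u$, and hence at $u$. ∎

*Proof of Lemma 3.4.* If at any time a component is not planar, report that there is no solution. While there is an active pipe, choose one of maximum degree and apply Lemma 5.4, 5.6 or 5.7. When this stops, every component is a ring or has maximum degree at most three.

Next, while some component has a bond of size at most two with a vertex of degree three on each side, split along that bond. This keeps the number of vertices of degree three fixed and increases the number of components that contain them, so it terminates.

A planar component of maximum degree at most three with at most one vertex of degree three is stiff. In any other component that is not a ring, Menger's theorem gives three edge-disjoint paths between any two vertices of degree three. Such a component is a subdivision of a triple edge or of a 3-connected cubic graph. By Whitney's uniqueness theorem, it is stiff.

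The running time is bounded in the appendix. ∎

## 6 Losing the lists

In this section we prove the List Lemma. Let $\mathcal L$ be tidy.

### 6.1 Rings and lists

Consider a ring with poles $u$ and $\bar u$. Define a permutation $\pi$ of the half-edges at $u$ by following a path of the theta to $\bar u$ and returning through the pipe.

Both planarity of the theta and the pipe condition reverse the cyclic order. So a cyclic order at $u$ extends to a valid rotation system of the ring exactly when $\pi$ preserves it. This forces all orbits of $\pi$ to have the same length. If some ring fails this test, we report that there is no solution.

Now partition the vertices of degree three into *classes*, using the equivalence relation generated by lying in the same component and by forming a pipe. For a class $P$, let $G_P$ be the union of the components that meet $P$.

These components are stiff. So in a valid rotation system, the rotation at one vertex of $P$ determines all rotations in $G_P$. Propagate one choice through $P$. If this leads to a contradiction, then so does the reverse choice, and we report that there is no solution. Otherwise there are exactly two possibilities on $G_P$: a rotation system $\sigma_P$ and its reverse. The classes together with the $\sigma_P$ play the role of a list in [7].

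The *pattern* $U_P$ is the following digraph. Start with disjoint directed edges, one for each label occurring in $G_P$. At every vertex of $G_P$, identify the end of each step with the start of the next step in $\sigma_P$. Then $U_P$ fits $\sigma_P$. It is connected, by Lemma 2.4 and because components joined by a pipe share a label.

Say that $D$ *follows* $U_P$ if there is a map $f\colon V(U_P)\to V(D)$ that either preserves the tail and head of every edge of $U_P$, or exchanges them for every edge. These two cases say exactly that $D$ fits $\sigma_P$, or its reverse, throughout $G_P$.

Let $\mathcal F'=\mathcal F\cup\{F_v:v\in V(G)\}$.

**Lemma 6.1.** *The link system $\mathcal L$ has a solution if and only if $(T,Z(\mathcal L),\mathcal F')$ has a realisation that follows every pattern.*

*Proof.* The digraph of a solution is such a realisation. Conversely, let $D$ be one. On each $G_P$, choose $\sigma_P$ or its reverse so that $D$ fits.

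At any vertex $v$, we have $\partial v\in Z(D)$ and $F_v$ is connected. So the steps at $v$ form a connected digraph with equal in- and out-degrees, which has an Euler tour. In particular, $D$ fits at all vertices of degree at most two. Only the poles of rings remain.

Let $u$ be such a pole. Since $D$ fits at the inner vertices of the ring, the steps of $h$ and $\pi h$ have the same start and the same end. All orbits of $\pi$ have the same length, say $k$. Hence the steps of a set of orbit representatives also have an Euler tour, say in the order $h_1,\dots,h_s$. Put
$$\sigma(u)=(h_1,\dots,h_s,\ \pi h_1,\dots,\pi h_s,\ \dots,\ \pi^{k-1}h_1,\dots,\pi^{k-1}h_s).$$
This order is preserved by $\pi$, and its steps form a closed walk. Give $\bar u$ the reverse order. ∎

### 6.2 Cliques in place of lists

Carmesin and Turner show that their lists cannot always be encoded by enlarging a planar graph [7]. Our dual graph need not be planar, so we can use cliques.

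If $D$ follows $U_P$, then $Z(U_P)\subseteq Z(D)$. So we may assume that $Z(U_P)\subseteq Z(\mathcal L)$ for every $P$, as otherwise there is no solution.

Obtain $U_P^+$ from $U_P$ by adding two new vertices $a_P$ and $b_P$, and then a new edge, directed arbitrarily, between every two distinct vertices. Different classes receive disjoint sets of new edges. Let $T^+$ consist of $T$ and all new edges, and put
$$Z^+=Z(\mathcal L)+\sum_P Z(U_P^+).$$
Let $\mathcal F^+$ consist of $\mathcal F'$ and, for each edge $t$ of each $U_P$ with tail $x$, the two-edge sets $\{t,a_Px\}$ and $\{t,b_Px\}$.

**Lemma 6.2.** *The problem $(T^+,Z^+,\mathcal F^+)$ has a realisation if and only if $(T,Z(\mathcal L),\mathcal F')$ has a realisation that follows every pattern.*

*Proof.* Let $D$ be a realisation that follows each $U_P$ through a map $f_P$. Reversing all edges of $U_P^+$ does not change its circulations, so we may assume that $f_P$ preserves directions. Add the vertices $a_P$ and $b_P$ to $D$, extend $f_P$ to them, and add the images of the new edges. In the resulting digraph $D^+$, all members of $\mathcal F^+$ are connected, and $Z^+\subseteq Z(D^+)$.

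Let $z\in Z(D^+)$. Its values on the new edges of $U_P^+$ satisfy flow conservation at $a_P$ and $b_P$. As $U_P$ is connected, they extend to a circulation $z_P$ of $U_P^+$. Then $z-\sum_Pz_P$ is a circulation of $D$. Hence $Z(D^+)=Z^+$.

Conversely, let $D^+$ realise $(T^+,Z^+,\mathcal F^+)$. The sets of new edges are disjoint and $Z(U_P)\subseteq Z(\mathcal L)$, so $Z^+\cap\mathbb Q^T=Z(\mathcal L)$. Thus deleting the new edges leaves a realisation $D$ of $(T,Z(\mathcal L),\mathcal F')$. Fix a class $P$, and write $a=a_P$ and $b=b_P$. We show that $D$ follows $U_P$.

Every vector of $Z^+$ satisfies flow conservation on the edges of $U_P^+$ at $a$, and likewise at $b$. So none of these edges is a loop in $D^+$.

For an edge $e$ from $q$ to $p$ in $D^+$, put $w(e)=\mathbf 1_p-\mathbf 1_q\in\mathbb Q^{V(D^+)}$. Since $Z(U_P^+)\subseteq Z(D^+)$, there is a function $\varphi$ on $V(U_P^+)$ with $w(e)=\varphi(y)-\varphi(x)$ whenever $e$ runs from $x$ to $y$ in $U_P^+$. For $x\ne a$, the edge $ax$ shows that
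$$\varphi(x)-\varphi(a)=\mathbf 1_{p(x)}-\mathbf 1_{q(x)}$$
for two distinct vertices $p(x)$ and $q(x)$.

**Claim.** *One of the functions $p$ and $q$ is constant.*

*Proof of Claim.* If $p(x)\ne p(y)$ and $q(x)\ne q(y)$, then $\varphi(x)-\varphi(y)$ has $\ell_1$-norm four. This is impossible, since $x$ and $y$ are adjacent in $U_P^+$. So any two vertices agree under $p$ or under $q$. If $p(x)\ne p(y)$, then $q(x)=q(y)$. Every other vertex differs from $x$ or from $y$ under $p$, and so has that same value of $q$. ◇

If $q$ is constant, let $f(a)$ be its value and let $f(x)=p(x)$ for $x\neq a$. Otherwise exchange the roles of $p$ and $q$. Then
$$w(e)=\pm(\mathbf 1_{f(y)}-\mathbf 1_{f(x)})$$
for every edge $e$ from $x$ to $y$ in $U_P^+$, with the same sign throughout. So $f$ behaves as required on all edges that are not loops in $D^+$.

Finally, let $t$ run from $x$ to $y$ in $U_P$ and be a loop in $D^+$. Then $f(x)=f(y)$. The two extra sets for $t$ force its vertex to lie in both $\{f(a),f(x)\}$ and $\{f(b),f(x)\}$. We have $f(a)\ne f(b)$, since the edge $ab$ is not a loop. So the vertex of $t$ is $f(x)$, as required. ∎

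*Proof of Lemma 3.5.* Run the tests described above, and apply Lemmas 6.1 and 6.2. ∎

## 7 Realisations

In this section we prove the Realisation Theorem. We use three standard results.

**(N)** Given $Z\subseteq\mathbb Q^T$, one can in polynomial time find a digraph $D_0$ with $Z(D_0)=Z$, or determine that none exists. After Gaussian elimination, this is the recognition of network matrices [19, Chapter 20].

**(T)** A loopless 2-connected graph with at least three edges has a *Tutte decomposition*, computable in polynomial time. It consists of a tree $\mathcal T$ and a *torso* $H_s$ for each node $s$. Each torso has at least three edges and is a cycle, a set of parallel edges, or a simple 3-connected graph. Each edge of the graph lies in exactly one torso. Each edge $ss'$ of $\mathcal T$ appears as a *virtual edge* in both $H_s$ and $H_{s'}$, and the graph arises by gluing along the virtual edges and deleting them. The tree and the distribution of the edges among the torsos depend only on the cycle matroid [8], [18, Section 8.3].

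**(C)** Given subsets of a set $E$ with $|E|\ge3$, one can decide in polynomial time whether some cyclic order of $E$ makes them all intervals. If so, one can construct a *PC-tree* [3, 12]. This is a tree with leaf set $E$ and no nodes of degree two, in which certain nodes, the *C-nodes*, have their rotation prescribed up to reversal. The desired cyclic orders are exactly the leaf orders of its drawings. We count all nodes of degree three as C-nodes.

By (N), we may assume that we have a digraph $D_0$ with $Z(D_0)=Z$. The space $Z$ determines the cycle matroid. So it determines which elements are loops, and it partitions the other elements into the edge sets of blocks, which we simply call *blocks*. We discard empty members of $\mathcal F$ and ignore isolated vertices.

### 7.1 A single block

Assume that $T$ is a single block. If $|T|\le2$, every set is connected, so let $|T|\ge3$. Take the Tutte decomposition of $D_0$ and direct its virtual edges arbitrarily.

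**Lemma 7.1.** *The digraphs $D$ with $Z(D)=Z$ are exactly those obtained as follows. Replace each torso by a digraph with the same circulations, glue the two copies of each virtual edge tail to tail and head to head, and delete the virtual edges.*

*Proof.* Write $\hat D$ for the glued digraph before the deletion. Its circulation space is the sum of those of its torsos, so it does not depend on the replacements. Neither, then, does $Z(D)$.

Conversely, let $Z(D)=Z$. By (T), the digraph $D$ has the same decomposition tree as $D_0$. A virtual edge $\varepsilon$ divides $T$ into two sides. Choose a cycle that meets both sides, and restrict its unit circulation to one side. Both in $D$ and in $D_0$, this is a unit flow between the ends of $\varepsilon$. Direct $\varepsilon$ in $D$ as it is directed in $D_0$, relative to this flow.

These flows, each closed up by its virtual edge, together with $Z$ span both $Z(\hat D)$ and $Z(\hat D_0)$. So the two spaces are equal, and corresponding torsos have the same circulations. ∎

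The possible replacements are as follows.

- For a torso of parallel edges, there is no choice.
- A 3-connected torso is determined as a graph by its matroid, by Whitney's theorem [18, Section 5.3]. Any two of its edges lie on a cycle, so the only choice is whether to reverse all edges. We record this by a bit $x_s$.
- For a cycle, fix a $\pm1$-vector spanning its circulations. We may choose any cyclic order $\omega_s$ of the edges. Each edge is then traversed forwards or backwards according to its sign.

Fix $F\in\mathcal F$. Let $\hat F$ be the set of edges of $\hat D$ whose ends are joined by a path in $F$. This is the closure of $F$ in the cycle matroid of $\hat D$, so it does not depend on the choices.

Let $\mathcal T_F$ be the smallest subtree containing all nodes whose torsos meet $F$. Call an edge of $\mathcal T_F$ *loose* if it is not in $\hat F$. For $s\in\mathcal T_F$, let $A_s=\hat F\cap E(H_s)$, and let $Y_s$ be the set of loose edges at $s$. If $A_s$ is empty, then $s$ is an inner node of $\mathcal T_F$ and $|Y_s|\ge2$.

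**Lemma 7.2.** *The set $F$ is connected in $D$ if and only if we can choose an end $y(\varepsilon)$ of each loose edge $\varepsilon$ so that, for every $s\in\mathcal T_F$:*

$(*)$ *the edges of $A_s$, their ends, and the vertices $y(\varepsilon)$ with $\varepsilon\in Y_s$ form a connected graph.*

*Proof.* Suppose that $(*)$ holds. The graphs at two adjacent nodes share the virtual edge between them, or its chosen end. So their union is connected. It contains $F$ and all its edges lie in $\hat F$. Hence $F$ is connected.

Conversely, let $F$ be connected. It has edges on both sides of each loose edge $\varepsilon$, so it meets an end of $\varepsilon$. Choose this end as $y(\varepsilon)$. Any two vertices of the graph in $(*)$ are now joined by a path in $F$. Replace each excursion of this path outside $H_s$ by the corresponding virtual edge. This gives a path in $A_s$. ∎

The last step combines trees of cyclic orders with parity equations, as in [2]. A *parity equation* says that two bits are equal, or that they differ. A consistent system of such equations is again a list in the sense of [7].

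**Lemma 7.3.** *If $T$ is a single block, we can in polynomial time find a realisation or determine that none exists.*

*Proof.* For each $F\in\mathcal F$ and each edge $\varepsilon$ that is loose for $F$, introduce a bit $y_{F,\varepsilon}$ saying whether $y(\varepsilon)$ is the head of $\varepsilon$. We translate each condition $(*)$. If one of them cannot be met, there is no realisation.

**Case 1:** $H_s$ consists of parallel edges. If $A_s$ is nonempty, then $(*)$ holds. Otherwise $(*)$ says that the chosen ends coincide, which is a set of parity equations.

**Case 2:** $H_s$ is 3-connected. If $A_s$ is nonempty, it must be connected and meet every $y(\varepsilon)$. A loose edge then has at most one end on $A_s$, as otherwise it would lie in $\hat F$. If $A_s$ is empty, the chosen ends must coincide, and two edges of $H_s$ share at most one end. So if $(*)$ can be met, it prescribes each vertex $y(\varepsilon)$. This is a parity equation between $y_{F,\varepsilon}$ and $x_s$.

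**Case 3:** $H_s$ is a cycle. Suppose first that $A_s$ is nonempty. Then $(*)$ says that $A_s$ and all sets $A_s\cup\{\varepsilon\}$ with $\varepsilon\in Y_s$ are intervals of $\omega_s$, and that $y(\varepsilon)$ is the end of $\varepsilon$ on $A_s$.

As $\varepsilon\notin\hat F$, the set $A_s\cup\{\varepsilon\}$ is not the whole cycle. So $A_s$, $\{\varepsilon\}$ and the remaining edges form three nonempty intervals. They have two possible cyclic orders, and these prescribe opposite values of $y_{F,\varepsilon}$.

If $A_s$ is empty, then $Y_s$ must consist of exactly two edges $\varepsilon,\varepsilon'$ that form an interval. The same description applies to $\varepsilon$ with $\{\varepsilon'\}$ in place of $A_s$, and symmetrically to $\varepsilon'$.

For each cycle torso, apply (C) to all the intervals required by all members of $\mathcal F$. If no cyclic order exists, there is no realisation. Otherwise introduce a bit for the rotation at each C-node.

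**Claim.** *Let $I_1,I_2,I_3$ be nonempty sets that partition the leaves of a PC-tree and are intervals in all its leaf orders. Then their cyclic order is determined by the bit of one C-node, and is reversed when that bit changes.*

*Proof of Claim.* Pick $e_i\in I_i$. The cyclic order of the three sets is that of $e_1,e_2,e_3$. This is the cyclic order of the three corresponding branches at the node where the paths between these leaves meet.

Suppose that this node is not a C-node. Then it has a fourth branch, with a leaf $e$ in $I_1$, say. Its branches can be permuted freely, so some leaf order contains $e_1,e_2,e,e_3$ in this cyclic order. Then $I_1$ is not an interval, a contradiction. ◇

So all remaining conditions are parity equations. By Lemmas 7.1 and 7.2, a realisation exists exactly when they are solvable, and any solution of them yields one. ∎

### 7.2 Locating loops

A loop requires all the sets that contain it to have a common vertex. The next lemma shows that it is enough to arrange for them to meet pairwise and then test a single candidate.

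**Lemma 7.4.** *Suppose that $T$ consists of one block $B$ and some loops, and that every member of $\mathcal F$ meets $B$. Then we can decide in polynomial time whether there is a realisation.*

*Proof.* We need a digraph on $B$, with the given circulations, such that:

1. each set $F\cap B$ is connected;
2. for each loop, the sets $F\cap B$ with $F$ containing that loop have a common vertex.

These conditions imply:

3. $(F\cup F')\cap B$ is connected whenever $F$ and $F'$ share a loop.

Use Lemma 7.3 to find a digraph satisfying 1 and 3. If there is none, there is no realisation. We claim that 2 holds in all such digraphs or in none, so that it suffices to test the one we found.

Let $F_1,\dots,F_k$, with $k\ge1$, be the sets containing a given loop, and let $V_i$ be the vertex set of $F_i\cap B$. For each nonempty $I\subseteq\{1,\dots,k\}$, the set $\bigcup_{i\in I}(F_i\cap B)$ is connected by 1 and 3. So it has $r_I+1$ vertices, where $r_I$ is its rank in the cycle matroid. Inclusion–exclusion gives
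$$|V_1\cap\dots\cap V_k|=\sum_{I\ne\emptyset}(-1)^{|I|+1}(r_I+1).$$
The right-hand side does not depend on the digraph. (The algorithm never evaluates this sum.) ∎

### 7.3 Removing leaves

Now consider a general problem. If some $F\in\mathcal F$ consists only of loops, these must all sit at one vertex. Merge them into a single loop, which belongs to every set that contained one of them, and delete $F$ from the family. Repeating this, we may assume that every member of $\mathcal F$ meets a block.

Let $B$ be a block. Call a loop *local to $B$* if every member of $\mathcal F$ containing it meets $B$. Let $B^+$ consist of $B$ and its local loops. A member of $\mathcal F$ is *crossing* if it meets $B$ and is not contained in $B^+$. Every other member is contained in $B^+$ or is disjoint from it.

For $X=B^+$ and for $X=T\setminus B^+$, define a problem on $X\cup\{*\}$ as follows. Its circulations on $X$ are $Z\cap\mathbb Q^X$, and $*$ is a new loop. Its sets are the members of $\mathcal F$ contained in $X$, together with $(F\cap X)\cup\{*\}$ for each crossing $F$.

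We call these the *inner* and the *outer* problem at $B$, respectively. Call $B$ *removable* if its inner problem has a realisation. Lemma 7.4 lets us test this.

**Lemma 7.5.** *If there is a block and there is a realisation, then some block is removable.*

*Proof.* Let $D$ be a realisation. By gluing its components together at vertices, we may assume that it is connected. Ignoring loops, choose a leaf block $B$. Let $c$ be the vertex at which it meets the other blocks, or any vertex if there are no others. Let $\rho\colon V(D)\to V(B)$ fix $V(B)$ and send all other vertices to $c$.

We claim that $\rho$ sends the ends of every edge outside $B^+$ to $c$. This is clear for the edges of other blocks. A loop that is not local lies in a connected set that avoids $B$ and meets another block. So its vertex is an end of an edge of another block, and the claim follows.

Keep $B$ as it is in $D$. Move each local loop to the image of its vertex under $\rho$, and place $*$ at $c$. The image under $\rho$ of a member of $\mathcal F$ is connected. If that member is crossing, its image contains $c$, by the claim. So we have realised the inner problem. ∎

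**Lemma 7.6.** *If $B$ is removable, then there is a realisation if and only if the outer problem at $B$ has one.*

*Proof.* Given a realisation, contract $B$ to a vertex, place $*$ there, and delete the local loops. Since $B$ is a block, the circulations on the remaining edges are unchanged. Contracting edges and deleting loops keep sets connected, and each crossing set contains the contraction vertex. So this realises the outer problem.

Conversely, take realisations of the inner and the outer problem. Identify the two vertices that carry $*$, and delete both copies of $*$. The circulation space is the direct sum of those of the two parts, which is $Z$. Each crossing set consists of two connected sets that both contain the identified vertex. ∎

*Proof of Theorem 3.6.* Apply (N), and merge loops as above. If there are no blocks, put all loops at one vertex and accept. Otherwise look for a removable block. If there is none, reject, which is correct by Lemma 7.5. If there is one, continue with its outer problem, which is equivalent by Lemma 7.6.

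The outer problem has one block fewer, and it has no more elements or sets than before. So there are at most $|T|$ rounds, each taking polynomial time. ∎

This completes the proof of Theorem 1.3.

## 8 Concluding remarks

### 8.1 Free fundamental groups

We use two facts about 3-manifolds. A prime compact orientable 3-manifold with nontrivial free fundamental group is a handlebody or $S^1\times S^2$ [11, Theorem 5.2]. By Perelman's theorem, a closed simply connected 3-manifold is $S^3$ [16].

*Proof of Corollary 1.4.* By Theorem 1.3, it suffices to show the following: if a connected 2-complex $K$ with free fundamental group lies in a $\mathbb Q$-homology sphere $N$, then it embeds in $S^3$.

Let $M$ be a regular neighbourhood of $K$ in $N$. Cap its boundary spheres with balls and take a prime decomposition. Every summand has free fundamental group. A simply connected summand can have only spheres in its boundary, so it is closed and hence is $S^3$.

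No summand is $S^1\times S^2$. Otherwise $M$, and hence $N$, would contain a nonseparating sphere, which contradicts $H_1(N;\mathbb Q)=0$.

So $M$ lies in $S^3$ or in a connected sum of handlebodies, and such a sum embeds in $S^3$. The image of $K$ misses a point, so $K$ embeds in $\mathbb R^3$. ∎

### 8.2 Open problems

For a complex $K$ with an orientable thickening, let $\beta(K)$ be the least first Betti number of a closed orientable 3-manifold containing $K$. Theorem 1.3 recognises the complexes with $\beta(K)=0$. For a connected graph $H$, Tonkonog showed that $\beta(H\times S^1)$ is twice the genus of $H$ [21]. Hence computing $\beta$ is NP-hard [20].

**Open Question 8.1.** For fixed $k\ge1$, can one decide in polynomial time whether $\beta(K)\le k$?

The fundamental group enters only in the short argument of Section 8.1.

**Open Question 8.2.** Which groups $\Gamma$ have the property that every 2-complex with fundamental group $\Gamma$ that embeds in a $\mathbb Z$-homology sphere also embeds in $S^3$?

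For every such group, Theorem 1.3 gives a polynomial-time test for embeddability in $\mathbb R^3$.

## Appendix: Running time

Let the input link system have $m$ edges; for $\mathcal L(K)$ we have $m=3|T|$. A pipe of degree $d$ has weight at most $2d$, so the flexibility is at most $2m$. Lemmas 5.4, 5.6 and 5.7 are therefore applied at most $2m$ times.

An application at a pipe of degree $d$ adds at most $2d$ edges and at most one member of $\mathcal F$. It creates no vertex of degree greater than $d$, so all degrees stay at most $m$. The final splits add at most two edges for each vertex of degree three. The tidy analogue thus has $O(m^2)$ edges. Finding each operation requires only block decompositions, planar embeddings and a search for small edge cuts.

The patterns have $O(m^2)$ edges in total, so Section 6.2 adds $O(m^4)$ elements and $O(m^2)$ sets. The space $Z^+$ is spanned by the vectors $\partial v$ and by fundamental cycles of the digraphs $U_P^+$. Their entries are integers of absolute value at most $m$. Hence the realisation problem has polynomial size, and Section 7 solves it in polynomial time. We have not tried to optimise the exponent.
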